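\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uN}{\underline{N}}

\title{A zero--one law for numbers of bounded type\\ in Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a Cantor set $K$ of numbers of bounded type meets a Cantor set $C$ of numbers with missing digits, after an arbitrary $C^1$ change of variable $\psi$. We show that, unless $\psi(K)\cap C$ has Assouad dimension zero, the renormalizations of $\psi$ are dense among all limiting relative positions of the two sets. For stable pairs, which include sufficiently thick ones, we deduce a zero--one law: for \emph{every} $\psi$ the Hausdorff and Assouad dimensions of $\psi(K)\cap C$ agree and equal either $0$ or $\dim K+\dim C-1$, and the second alternative is $C^1$-open. Both theorems also hold for missing-digit sets in independent bases, where the law can fail without stability. As an application, the dimension function of Carminati and Tiozzo reappears, shifted by a constant, inside the middle-third Cantor set.
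\end{abstract}

\section{Introduction}

The Gauss map $G(x)=\{1/x\}$ shifts the digits of $x=[0;a_1,a_2,\dots]$. Carminati and Tiozzo \cite{CT} arranged the numbers of bounded type in the family
$$\BB(t):=\{x\in[0,1] : G^k(x)\ge t\ \ \forall k\ge0\},$$
which passes through the classical sets $\BB_N=\BB(1/(N+1))$ of numbers with partial quotients at most $N$. They proved that $\eta(t):=\dim_H\BB(t)$ is a continuous devil's staircase, and studied it by comparing the family with small copies of itself.

Here we compare numbers of bounded type with a Cantor set that comes from an unrelated expansion. Two unrelated sets $K,C\subset[0,1]$ are expected to meet in dimension
$$\Delta:=\dim_HK+\dim_HC-1$$
when this number is positive. Marstrand's theorem \cite{Ma} confirms this for a set of relative positions of positive measure, but it says nothing about any particular position. For related sets the guess is badly wrong: the middle-third set meets its own translates in every dimension from $0$ to $\log2/\log3$ \cite{DH}. Our aim is to describe what happens for unrelated sets in all positions.

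For a string $S=(a_1,\dots,a_n)$ of positive integers, write $S\cdot x:=[0;a_1,\dots,a_n+x]$.

\begin{definition}
Let $\cD\subsetneq\{0,\dots,b-1\}$ have at least two elements, and let $C=C(b,\cD)$ be the attractor of the maps $f_j(y)=(y+j)/b$, $j\in\cD$. We call $(K,C)$ an \emph{independent pair} if $K$ is the attractor of a system $\{g_i\}_{i\in\cA}$ of one of two kinds.
\begin{enumerate}
\item[(G)] $\cA$ is a finite set of at least two strings of the same even length, and $g_i(x)=i\cdot x$. We write $K=K(\cA)$, and let $K^*$ be the Cantor set defined by the reversed strings.
\item[(L)] $K=C(a,\cA)$ is a missing-digit set in a base $a$ with $\log a/\log b$ irrational. We let $K^*=\{0\}$.
\end{enumerate}
\end{definition}

For instance, $\BB_N=K(\{1,\dots,N\}^2)$. Let $\psi:[0,1]\to\RR$ be a $C^1$ map with $\psi'>0$; decreasing maps are covered by replacing $C$ with $1-C$. The \emph{slice} of $\psi$ is
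$$\Lambda(\psi):=\psi(K)\cap C.$$
We measure it by its Hausdorff dimension and by its Assouad dimension $\dim_A$. The latter is the infimum of the $\alpha$ such that, for $r<R$, any part of the set of diameter $R$ is covered by $O((R/r)^\alpha)$ intervals of length $r$. It is at least as large as the Hausdorff, packing and box dimensions.

\medskip
\noindent\textbf{Renormalization.} Given words $I$ in $\cA$ and $J$ in $\cD$, the map $\psi_{I,J}:=f_J^{-1}\circ\psi\circ g_I$ records the relative position of a small piece of $K$ and a small piece of $C$. For long words it is close to a \emph{configuration}
$$h(x)=v+s\,\phi_\theta(x),\qquad \phi_\theta(x):=\frac{x}{1+\theta x},\qquad(\theta,s,v)\in X:=K^*\times(0,\infty)\times\RR .$$
Our first result is a rigidity theorem which holds for all independent pairs.

\begin{theorem}\label{T:dense}
If $\dim_A\Lambda(\psi)>0$, then every configuration $h\in X$ is a $C^1$ limit of renormalizations $\psi_{I,J}$ with $|I|\to\infty$.
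\end{theorem}

\medskip
\noindent\textbf{The zero--one law.} We say that the pair is \emph{stable} if $\dim_H\Lambda(h)>0$ for all $h$ in some non-empty open subset of $X$. No uniformity is required, and the dimension may a priori be as small as we like. The main result is the following.

\begin{theorem}\label{T:main}
Let $(K,C)$ be a stable independent pair. For every $C^1$ map $\psi$ with $\psi'>0$, exactly one of the following holds:
\begin{enumerate}
\item $\dim_A\Lambda(\psi)=0$;
\item $\dim_H\Lambda(\psi)=\dim_A\Lambda(\psi)=\Delta>0$.
\end{enumerate}
The maps satisfying (2) form a $C^1$-open set.
\end{theorem}

Thus any exponential branching of the intersection, even at sparse scales and locations, forces it to have the expected dimension and to survive all small perturbations. In particular, a boundary point of $C-sK$ has only a zero-dimensional set of representations. When $\Delta>0$, stability is also necessary for the conclusion, since by Marstrand's theorem some configuration has a slice of positive dimension.

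\medskip
\noindent\textbf{Examples} (see Section \ref{S:ex}):
\begin{enumerate}
\item The middle-third set forms a stable pair with $\BB_N$ for every $N\ge12$, and with any other $K(\cA)$ containing $\BB_{12}$.
\item The set $\BB_2$ forms a stable pair with the numbers that omit the digit $18$ in base $37$.
\item The numbers that omit $3$ in base $7$ and those that omit $5$ in base $10$ form a stable pair.
\item The pair $K=C(3,\{0,1\})$, $C=C(5,\{0,1,2\})$ is not stable, and some affine maps have $\dim_H\Lambda=0$ and $\dim_A\Lambda=\Delta>0$.
\end{enumerate}
We do not settle whether every pair of type (G) with $\Delta>0$ is stable, although we expect so. In particular, Theorem \ref{T:main} is not claimed for the middle-third set and $\BB_N$ with $2\le N\le11$.

\medskip
\noindent\textbf{The dimension function.} Together with the results of \cite{CT}, the law shows that the staircase $\eta$ can be read off inside a Cantor set, through any non-degenerate change of variable.

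\begin{corollary}\label{C:stair}
Let $C$ be the middle-third set. Suppose that $\psi(\BB_{12})\cap C$ has positive Assouad dimension, as it does when $\psi$ is the identity. Then for all $0<t\le1/13$
$$\dim_H\big(\psi(\BB(t))\cap C\big)=\eta(t)+\frac{\log2}{\log3}-1 .$$
\end{corollary}

\medskip
\noindent\textbf{Earlier work.} In case (L), the bound $\dim\Lambda\le\max(\Delta,0)$ was conjectured by Furstenberg \cite{Fu} and proved by Shmerkin \cite{Sh} and Wu \cite{Wu}; Austin \cite{Au} gave a third proof. Theorem \ref{T:main} says that for stable pairs this bound is attained whenever it is not trivial. We obtain the upper bound along the way, in both cases.

In case (G), Broderick, Fishman and Simmons \cite{BFS} stated the formula for $\BB_N\cap C$ as a heuristic and tested it numerically. They proved a lower bound of the form $\dim C-O(N^{-\dim C})$. Hunt, Kan and Yorke \cite{HKY} showed that sufficiently thick interleaved sets meet in positive dimension, which is our source of stable pairs. More recently, Algom, Rodriguez Hertz and Wang \cite{ARW} proved absolute continuity for convolutions of nonlinear self-conformal measures. That is information about typical translations, whereas our theorems concern all of them.

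\medskip
\noindent\textbf{Strategy.} The space $X$ and the use of recurrent compact sets in it come from Moreira and Yoccoz \cite{MY}. The proof has three steps.
\begin{enumerate}
\item We show that an exponentially branching tree of renormalizations cannot stay in a subset of $X$ that is thin in the translation variable (Section \ref{S:trees}). Otherwise the number of words occurring in the tree would drop by a fixed exponent each time we passed to a longer scale. This descent builds on an idea of Wu and Austin, that the slope carries little information about the digits. In case (G) it needs the slopes to be spread out, which we deduce from Bourgain's sum-product estimate by the method of \cite{BD} (Section \ref{S:slopes}).
\item The configurations that never renormalize into a given open set form a thin set. This gives Theorem \ref{T:dense}.
\item For a stable pair we construct a recurrent compact set, and let $\kappa$ be the rate of branching that can be guaranteed in it. If $\kappa<\Delta$, the configurations that branch at a rate close to $\kappa$ form a thin set. Escaping from it improves the rate, a contradiction (Section \ref{S:stable}).
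\end{enumerate}

\section{Preliminaries}

\subsection{Words and cylinders}

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the pair, on the compact sets of configurations in use and on parameters fixed beforehand, such as the number of words being concatenated. They never depend on the scales $n,\ell,L$. All $b$-adic intervals are half-open.

Let $d=\dim_HK$. A word $I$ has \emph{size} $n$ if $g_I'(0)\asymp b^{-n}$. We use the following consequences of bounded distortion. There are $\asymp b^{dn}$ words of size $n$, and an interval of length $b^{-n}$ meets $O(1)$ of their cylinders $g_I([0,1])$. The same holds for the reversed words. Sizes add under concatenation, and a word splits into words of prescribed sizes in $O(1)$ ways.

In case (G), write $g_I(x)=(p+p'x)/(q+q'x)$, where $p/q=[0;I]$ and $p'q-pq'=1$. For $\theta,x\in[0,1]$ set
$$u(\theta,I,x):=\log(q+q'x+\theta p+\theta p'x),\qquad \theta I:=\frac{q'+\theta p'}{q+\theta p}.$$
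The number $\theta I$ is obtained by prefixing the reversal of $I$ to the expansion of $\theta$. In case (L) we put $\theta I:=0$. A direct computation gives
$$(\phi_\theta\circ g_I)'(x)=e^{-2u(\theta,I,x)},\qquad \phi_\theta\circ g_I=\text{const}+e^{-2u(\theta,I,0)}\phi_{\theta I},$$
and the chain rule yields
\begin{equation}\label{e:cocycle}
u(\theta,I_1I_2I_3,x)=u(\theta,I_1,0)+u(\theta I_1,I_2,I_3\cdot x)+u(0,I_3,x).
\end{equation}
The function $u$ is $1$-Lipschitz in $\theta$ and in $x$. Hence, if $F_0,\dots,F_k$ have size at least $n$, changing the words $Y_i$ one at a time in \eqref{e:cocycle} shows that
\begin{equation}\label{e:sep}
u(\theta,F_0Y_1F_1\cdots Y_kF_k,x)=c+\sum_{i=1}^ku(0F_{i-1},Y_i,F_i\cdot0)+O(b^{-n}),
\end{equation}
where $c$ does not depend on the $Y_i$.

\subsection{Moves}

We call $s$ the \emph{slope} and $\xi=(\theta,s)$ the \emph{shape} of $h=(\xi,v)$, and we put $\pi_\xi(x,y):=y-s\phi_\theta(x)$. A \emph{move} of \emph{level} $n$ is a pair $w=(I,J)$ with $|J|=n$. Moves are composed by concatenation. If $z_w:=(g_I(0),f_J(0))$, then $h_w:=h_{I,J}$ is the configuration
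\begin{equation}\label{e:move}
\theta_w=\theta I,\qquad s_w=b^ns\,(\phi_\theta\circ g_I)'(0),\qquad v_w=b^n\big(v-\pi_\xi(z_w)\big),
\end{equation}
and $f_J(\Lambda(h_w))\subset\Lambda(h)$. If $s,s_w\asymp1$, then changing $h$ by $\varepsilon$ changes $\xi_w$ by $O(\varepsilon)$ and $v_w$ by $O(b^n\varepsilon)$. If $h$ and $h_w$ range over a compact set, then for a given $h$ and level each of $I$, $J$ determines the other up to $O(1)$ choices.

Fix $c_0>0$ smaller than all the numbers $(\phi_\theta\circ g_i)'(0)$. A shape is \emph{normal} if $s\in[c_0,1]$. For a normal shape, a move is \emph{standard} if $s_w\le1$ and no proper prefix of $I$ has this property; then $\xi_w$ is normal. A standard move of level $n+k$ is the composition of standard moves of levels $n$ and $k$. We write $\Omega_0$ for the compact set of configurations with normal shape and non-empty slice.

Let $\nu_\xi$ be the law of $y-sx$, where $x$ and $y$ are independent and distributed according to the normalized Hausdorff measures on $\phi_\theta(K)$ and $C$. For normal $\xi$, summing over the standard moves of level $n$,
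\begin{equation}\label{e:decomp}
\nu_\xi=\sum_wp_w\,(A_w)_*\nu_{\xi_w},\qquad A_w(r)=\pi_\xi(z_w)+b^{-n}r,\qquad p_w\asymp b^{-(1+\Delta)n}.
\end{equation}

In case (L), the \emph{phase} of a shape is $\log_as$ mod $1$. Every move of level $n$ rotates the phase by $n\log_ab$. We say that a property holds \emph{typically} if
\begin{itemize}
\item in case (G), it always holds;
\item in case (L), it holds whenever the phase avoids a certain finite union of arcs of total length at most $1/2$.
\end{itemize}
Unique ergodicity of the rotation gives the \emph{averaging principle}: given such a set of arcs and $n\ge1$, for large $k$ at least $k/3$ of any $k$ successive configurations joined by moves of level $n$ are typical.

\begin{lemma}\label{L:steer}
Let $V\subset X$ be open and non-empty. There are $\rho>0$ and a finite set $\mathcal F$ of moves with the following property. For each normal shape $\xi$ there are $w\in\mathcal F$ and $v\in[-1/\rho,1/\rho]$ such that $h_w\in V$ for all $h$ within distance $\rho$ of $(\xi,v)$.
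\end{lemma}

\begin{proof}
By compactness it is enough to treat one shape. Pick $(\theta_1,s_1,v_1)\in V$, a letter $i$, and a word $I_1$ such that $\theta I_1$ is close to $\theta_1$ for all $\theta$. For $I=i^kI_1$ we have $(\phi_\theta\circ g_I)'(0)\sim c\lambda^{-k}$ as $k\to\infty$. Here $\lambda=a$ in case (L), and $\lambda>1$ is a quadratic unit in case (G). In both cases $\log\lambda/\log b$ is irrational, so we can choose $k$ and the level to make $s_w$ close to $s_1$. Finally we choose $v$ so that $v_w=v_1$.
\end{proof}

\subsection{Smooth maps}

Fix $\theta_0\in K^*$. For $w=(I,J)$, let $\hat\psi_w\in X$ be the configuration with parameter $\theta_0I$ which has the same value and derivative at $0$ as $\psi_w$. Let $\varepsilon(\psi,I)$ be the sum of $g_I'(0)$ and the oscillation of $\log\psi'$ on $g_I([0,1])$. It decreases when $I$ is extended, and it tends to $0$ as $|I|\to\infty$. Since $g_I$ is an affine function of $\phi_{0I}$, we have
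\begin{equation}\label{e:smooth}
\|\psi_w-\hat\psi_w\|_{C^1}\lesssim\varepsilon(\psi,I),\qquad \hat\psi_{ww'}=(\hat\psi_w)_{w'}+O(\varepsilon(\psi,I))
\end{equation}
when $\hat\psi_w$ ranges over a compact set and $w'$ over a finite set.

\section{Distribution of slopes}\label{S:slopes}

\subsection{Random continuants}

In this subsection we are in case (G). We use the following form of a theorem of Bourgain \cite{Bo}.

\begin{proposition}[\cite{BD}, Proposition 3.2]\label{P:BD}
For each $\delta_0>0$ there are $k\in\mathbb N$ and $\epsilon_0>0$ with the following property. Let $C_0>1$, $|\tau|\ge1$, and let $z_1,\dots,z_k$ be independent random variables in $[C_0^{-1},C_0]$. Suppose that $\PP(|z_i-z_i'|\le\sigma)\le C_0\sigma^{\delta_0}$ for all $i$ and all $\sigma\in[C_0|\tau|^{-1},C_0^{-1}|\tau|^{-\epsilon_0}]$, where $z_i'$ is an independent copy of $z_i$. Then $|\Ex\, e^{2\pi i\tau z_1\cdots z_k}|\le C_1|\tau|^{-\epsilon_0}$, where $C_1$ depends only on $C_0$ and $\delta_0$.
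\end{proposition}

\begin{lemma}\label{L:llt}
For each $\gamma\in(0,1]$ there is $M_0$ such that, for every $M$, there is $M'$ with the following property for all large $\ell$. Let $I_1,\dots,I_{M'}$ be independent random words of size $\ell$, whose laws have atoms at most $b^{-\gamma\ell}$. Then for all $\theta,x\in[0,1]$ and every interval $U$ of length $b^{-M\ell}$,
$$\PP\big(u(\theta,I_1\cdots I_{M'},x)\in U\big)\le b^{M_0\ell}\,|U|.$$
\end{lemma}

\begin{proof}
Call the $I_i$ blocks. If $Y$ consists of at least $j$ blocks, then each of $Y\cdot x$ and $\theta Y$ lies in a given interval of length $O(b^{-j\ell})$ with probability $O(b^{-\gamma j\ell})$.

\emph{Step 1.} Let $Y$ consist of an even number $r$ of blocks. We claim that
\begin{equation}\label{e:nonconc}
\PP(u(\theta,Y,x)\in U)\lesssim|U|^{\gamma/16}\qquad\text{if }b^{-r\ell}\le|U|\le b^{-2\ell}.
\end{equation}
Split $Y=Y'Y''$ into halves, so that
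$$u(\theta,Y,x)=u(\theta,Y',0)+u(0,Y'',x)+\log\big(1+(\theta Y')(Y''\cdot x)\big).$$
Take two independent copies of each half, and set $\theta_i=\theta Y_i'$, $x_i=Y_i''\cdot x$. By two applications of Cauchy--Schwarz, the fourth power of the probability in \eqref{e:nonconc} is at most the probability that all four words $Y_i'Y_j''$ give values in $U$. The alternating sum of these values is then at most $2|U|$ in modulus. It is also at least $|\theta_1-\theta_2||x_1-x_2|/4$, because $\partial_\theta\partial_x\log(1+\theta x)\ge1/4$. So one of the two differences is $O(|U|^{1/2})$, which has probability $O(|U|^{\gamma/4})$.

\emph{Step 2.} Take $k,\epsilon_0$ from Proposition \ref{P:BD} with $\delta_0=\gamma/20$. Fix an integer $m\ge3/\epsilon_0$ and an even integer $r\ge m+4$, and put $M_1=(2k+1)r+m+3$. Let $W$ consist of $M+2$ blocks. We claim that
\begin{equation}\label{e:decay}
|\Ex\, e^{i\zeta u(\theta,W,x)}|\lesssim b^{-\gamma\ell/4}\qquad\text{if }b^{M_1\ell}\le|\zeta|\le b^{M\ell}.
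\end{equation}
Choose $j$ with $b^{(m+2)\ell}\le|\zeta|b^{-j\ell}<b^{(m+3)\ell}$, so that $(2k+1)r\le j\le M$. Write $W=W'YW''$, where $W'$ is one block and $Y$ has $j$ blocks. Let $\theta_1,\theta_2$ be independent copies of $\theta W'$, and $x_1,x_2$ independent copies of $W''\cdot x$. By \eqref{e:cocycle} and Cauchy--Schwarz,
$$|\Ex\, e^{i\zeta u(\theta,W,x)}|^4\le\Ex_{\theta_1,\theta_2,x_1,x_2}\big|\Ex_Y\,e^{i\zeta Q}\big|,$$
where $Q$ is the alternating sum of the four numbers $u(\theta_i,Y,x_{i'})$. Since $p'q-pq'=1$,
$$Q=\log\Big(1+(\theta_1-\theta_2)(x_1-x_2)\,e^{-u(\theta_1,Y,x_2)-u(\theta_2,Y,x_1)}\Big).$$
Outside an event of probability $O(b^{-\gamma\ell})$, both differences have modulus at least $b^{-\ell}$. Write $Y=F_0Y_1F_1\cdots Y_kF_k$, with $r$ blocks in each $Y_i$ and at least $r$ blocks in each $F_i$, and condition on the $F_i$. By \eqref{e:sep},
$$\zeta Q=2\pi\tau z_1\cdots z_k+O(b^{-\ell}),\qquad z_i:=b^{r\ell}e^{-2u(0F_{i-1},Y_i,F_i\cdot0)}\asymp1,$$
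where $\tau$ does not depend on the $Y_i$ and $b^{m\ell}\lesssim|\tau|\lesssim b^{(m+3)\ell}$. By \eqref{e:nonconc} the $z_i$ satisfy the hypothesis of Proposition \ref{P:BD}. Thus $|\Ex_Ye^{i\zeta Q}|\lesssim b^{-\ell}$, and \eqref{e:decay} follows.

\emph{Step 3.} Let $N=\lceil8M/\gamma\rceil$, and consider $F_0W_1F_1\cdots W_NF_N$, with $M+2$ blocks in each $W_i$ and $M$ blocks in each $F_i$. This defines $M'$. Given the $F_i$, equation \eqref{e:sep} expresses $u$, up to $O(b^{-M\ell})$, as a constant plus a sum of $N$ independent variables. By \eqref{e:decay}, the characteristic function $\varphi$ of this sum is at most $b^{-M\ell}$ in modulus for $b^{M_1\ell}\le|\zeta|\le b^{M\ell}$. Esseen's concentration inequality gives
$$\PP(u\in U)\lesssim|U|\int_{|\zeta|\le b^{M\ell}}|\varphi(\zeta)|\,d\zeta\lesssim b^{M_1\ell}|U|,$$
so $M_0=M_1+1$ works.
\end{proof}

An \emph{$L$-square} is a square of the $b$-adic grid of side $b^{-L}$ in the $(\theta,s)$-plane, with slopes in a fixed compact range. A \emph{column} consists of the $L$-squares with a given $\theta$-interval. A family of $L$-squares is \emph{$\delta$-sparse} if it has at most $b^{(1-\delta)L}$ members in each column.

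\begin{corollary}\label{C:avoid}
Let $\gamma,\delta\in(0,1]$. For every large $M$ there is $M'$ such that the following holds for large $\ell$, with $L=M\ell$. Let $P$ be a measure on words of size $\ell$, of total mass at most $1$ and with atoms at most $b^{-\gamma\ell}$. Let $\mathcal S$ be $\delta$-sparse and let $B$ be an $L$-square. Then the tuples $(I_1,\dots,I_{M'})$ for which a move $(I_1\cdots I_{M'},J)$ of level $M'\ell$ sends some shape of $B$ into a square of $\mathcal S$ have $P^{M'}$-measure at most $b^{-\delta L/2}$.
\end{corollary}

\begin{proof}
We take $M'\ge2M/\gamma$, so the claim is trivial if $P$ has mass at most $b^{-\gamma\ell/2}$. Otherwise we normalize $P$, and its atoms become at most $b^{-\gamma\ell/2}$. Condition on the word $F$ formed by the last $M$ blocks, and let $Y$ be the preceding word. The column of the new shape is determined up to $O(1)$ choices. By \eqref{e:cocycle} and \eqref{e:move}, the logarithm of its slope is $c-2u(\theta,Y,F\cdot0)+O(b^{-L})$, with $c$ and $\theta$ fixed. For suitable $M'$, Lemma \ref{L:llt} bounds the probability by $O(b^{M_0\ell-\delta L})$. This suffices once $M>2M_0/\delta$.
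\end{proof}

\subsection{Projections of the natural measure}

In case (G), the next lemma is a uniform version of a special case of \cite[Theorem 1.1]{ARW}. Its proof uses the scaling of $L^1$ norms introduced there and in \cite{JS}.

\begin{lemma}\label{L:spread}
Let $\Delta>0$. There is $c>0$ such that, for each $n$, typically a normal shape $\xi$ has the following property: at least $cb^n$ of the $b$-adic intervals of length $b^{-n}$ have $\nu_\xi$-measure at least $cb^{-n}$.
\end{lemma}

\begin{proof}
The conclusion holds, with one constant $c$, for any uniformly integrable family of probability densities supported in a bounded interval. Indeed, the intervals of mass less than $cb^{-n}$ carry total mass $O(c)$, so the others carry at least $1/2$.

Our product measures are Ahlfors regular of dimension $1+\Delta$. The Fourier-analytic proof of Marstrand's theorem (see \cite[Chapter 5]{Mat}) therefore gives, uniformly in $\theta$,
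\begin{equation}\label{e:sob}
\int_{c_0/2}^{2}\int_\RR|\hat\nu_{\theta,s}(\zeta)|^2(1+|\zeta|)^{0.9\Delta}\,d\zeta\,ds\lesssim1.
\end{equation}

In case (L), it follows that the densities are bounded in $L^2$ outside a set of slopes of arbitrarily small measure. Changing $s$ by $b^{-n}$ only affects the constant $c$. Hence, for a given $n$, the exceptional slopes lie in a finite union of intervals of small total length.

In case (G), choose a Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ near $0$. Put $\varphi_k(r)=b^k\varphi(b^kr)$ and $\Phi_k(\xi)=\|\nu_\xi*(\varphi_k-\varphi_{k-1})\|_1$. This function has Lipschitz constant $O(b^k)$ in $\xi$. By \eqref{e:sob} and the rapid decay of $\varphi$ we have $\int\Phi_k\,ds\lesssim b^{-\Delta k/3}$. By \eqref{e:decomp},
\begin{equation}\label{e:Phi}
\Phi_{n+k}(\xi)\le\sum_wp_w\Phi_k(\xi_w),
\end{equation}
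so the supremum of $\Phi_k$ over normal shapes is non-increasing in $k$.

Let $\delta=\Delta/10$, $L=M\ell$ and $k=\lfloor(1-\delta)L\rfloor$. By the Lipschitz and integral bounds, the $L$-squares containing a normal shape with $\Phi_k>b^{-\delta L/2}$ form a $\delta$-sparse family. In \eqref{e:Phi} with $n=M'\ell$, the law of $I$ is dominated by a constant multiple of the law of $M'$ independent uniform words of size $\ell$. Corollary \ref{C:avoid} thus gives $\sup\Phi_{M'\ell+k}\lesssim b^{-\delta L/2}$. Hence $\sup\Phi_k$ decays exponentially, and the bounded densities $\nu_\xi*\varphi_k$ converge in $L^1$, uniformly in $\xi$. So the $\nu_\xi$ are uniformly integrable.
\end{proof}

\section{Trees and thin sets}\label{S:trees}

\begin{definition}
A set $E\subset X$ is \emph{$(\epsilon,L)$-thin} if, for every $L$-square $B$, the set $\{v:(\xi,v)\in E\text{ for some }\xi\in B\}$ meets at most $b^{(1-\epsilon)L}$ of the $b$-adic intervals of length $b^{-L}$.

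A \emph{tree in $E$} of step $\ell$, height $H$ and degree $N$ is a rooted tree whose nodes are labelled by elements of $E$, and in which each node of depth less than $H$ has at least $N$ children, obtained from it by distinct moves of level $\ell$.
\end{definition}

\subsection{The descent}

\begin{proposition}\label{P:descent}
Let $\Omega\subset X$ be compact and $\gamma,\epsilon\in(0,1]$. There is $H$ such that the following holds for all large $\ell$ and all $E\subset\Omega$. Suppose that
\begin{enumerate}
\item[(a)] $\gamma>\Delta$, or
\item[(b)] $E$ is $(\epsilon,i\ell)$-thin for $1\le i\le H$.
\end{enumerate}
Then typically a configuration is not the root of a tree in $E$ of step $\ell$, height $H$ and degree $b^{\gamma\ell}$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ with $5\delta\le\min(\gamma,\epsilon)$, and also $5\delta\le\gamma-\Delta$ if $\gamma>\Delta$. Choose $M\ge4/\delta$ and $M'$ as in Corollary \ref{C:avoid}, applied to $\gamma/2$ and $\delta$; in case (L) let $M'=0$. Put
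$$k=\lceil16/\delta\rceil,\qquad T=k(M+M'),\qquad\sigma=\frac{k\delta M}{4T},\qquad H=T^j\ \text{ with }j\sigma>2.$$

Suppose that the statement fails along a sequence $\ell\to\infty$, and write $\lessapprox$ for inequalities up to a factor $b^{o(\ell)}$. For each $\ell$ we have a non-empty forest of trees in $E$ of degree $\gtrapprox b^{\gamma\ell}$. In case (L), the phases of its roots have outer Jordan content at least $1/2-o(1)$. Let $\Sigma$ be the set of all moves occurring in the forest, and suppose that
$$\#\Sigma\lessapprox b^{D\ell},\qquad D\le1+\Delta\le2 .$$
This is true for $D=1+\Delta$. We shall show that, after pruning, every $T$-th generation forms a forest with the same properties, with $T\ell$ in place of $\ell$ and $D-\sigma$ in place of $D$. After $j$ repetitions we reach a non-empty forest of height one with $D<0$, which is absurd.

Give all elements of $\Sigma$ the same mass $b^{-(D+o(1))\ell}$, so that the resulting measure $P$ has total mass at most $1$. Let $L=M\ell$ and $D_*=\min(D,1)$.

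\emph{Step 1: bad squares.} We identify a tuple in $\Sigma^M$ with its composition $w$. Only $O(1)$ tuples of length $i\le M$ have a continuation $w$ with $z_w$ in a given ball of radius $b^{-i\ell}$. Hence, for any ball $\beta$ of radius $b^{-r}$ with $0\le r\le L$,
\begin{equation}\label{e:frost}
P^M\{w:z_w\in\beta\}\lessapprox b^{2\ell-Dr}.
\end{equation}
For an $L$-square $B$, let $\pi_B$ be the projection associated with its lower left corner, and put
$$e(B):=P^M\otimes P^M\big\{(w,w'):|\pi_B(z_w)-\pi_B(z_{w'})|\le Ab^{-L}\big\},$$
where $A$ is a large constant. A given pair contributes to $O(\min(b^L,|z_w-z_{w'}|^{-1}))$ squares of a column. So by \eqref{e:frost} the sum of $e(B)$ over a column is $\lessapprox b^{2\ell+(1-D_*)L}$. Call $B$ \emph{bad} if $e(B)>b^{(2\delta-D_*)L}$, and \emph{good} otherwise. Since $2\ell\le\delta L/2$, the bad squares form a $\delta$-sparse family.

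\emph{Step 2: pruning.} In case (L), we discard every tree that has a node with shape in a bad square. The phase of a node depends only on its depth and on the phase of the root. So the roots we discard have phases in a finite union of arcs of total length $O(b^{-\delta L})$.

In case (G), call a word $I$ heavy if the moves $(I,J)\in\Sigma$ have total mass greater than $b^{-\gamma\ell/2}$. There are at most $b^{\gamma\ell/2}$ heavy words. We delete from the forest all moves with $I$ heavy, together with the subtrees below them. Each node loses $O(b^{\gamma\ell/2})$ children, so the degree remains $\gtrapprox b^{\gamma\ell}$. We restrict $P$ to the remaining moves; Corollary \ref{C:avoid} now applies to its $I$-marginal.

\emph{Step 3: few tuples follow a good square.} Let $B$ be good. Consider the nodes with shape in $B$ that have at least $M$ generations below them, and let $\mathcal U$ be the set of $b$-adic intervals of length $b^{-L}$ that contain their translations $v$. If a tuple $w\in\Sigma^M$ follows such a node, then $|\pi_B(z_w)-v|\le A'b^{-L}$ for a constant $A'$, by \eqref{e:move}. For $U\in\mathcal U$, let $q_U$ be the $P^M$-measure of the tuples with $\pi_B(z_w)$ within $A'b^{-L}$ of $U$. If $A$ is large enough,
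$$\sum_Uq_U^2\lesssim e(B)\le b^{(2\delta-D_*)L},$$
while the degree of the forest gives $q_U\gtrapprox b^{(\gamma-D)L}$ for each $U$. Therefore
$$\sum_Uq_U\lessapprox b^{(2\delta+D-D_*-\gamma)L}.$$
If (a) holds, or if $D\le1$, the right side is at most $b^{-3\delta L}$. Otherwise (b) holds and $D_*=1$. Then $\#\mathcal U\le b^{(1-\epsilon)L}$, and Cauchy--Schwarz gives $\sum q_U\lesssim b^{(2\delta-\epsilon)L/2}\le b^{-3\delta L/2}$. In all cases, the $M$-tuples that follow a node with shape in $B$ have measure at most $b^{-\delta L}$.

\emph{Step 4: counting.} For any $L$-square $B$, the tuples in $\Sigma^{M'+M}$ that follow a node with shape in $B$ have measure $O(b^{-\delta L/2})$. In case (L) this is Step 3, since all remaining nodes lie over good squares. In case (G), Corollary \ref{C:avoid} accounts for the tuples whose first $M'$ moves can lead from $B$ to a bad square. Any other choice of these moves leads to one of $O(1)$ good squares, and Step 3 applies.

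A $T$-tuple occurring in the forest consists of $k$ such rounds. Its initial shape lies in one of $O(b^{2L})$ squares. That square and the earlier moves determine the square at the start of each round up to $O(1)$ choices. Thus the $T$-tuples that occur have measure $\lesssim b^{2L-k\delta L/2}\le b^{-k\delta L/4}$, and their number is $\lessapprox b^{(D-\sigma)T\ell}$. Composition of tuples is $O(1)$-to-one, so the new forest has degree $\gtrapprox b^{\gamma T\ell}$, as required.
\end{proof}

\subsection{Invariant sets}

Let $\cN_k(\psi)$ be the number of $J\in\cD^k$ such that $f_J(C)$ meets $\psi(K)$. Call $Z\subset\Omega_0$ \emph{invariant} if every standard move from $Z$ that lands in $\Omega_0$ lands in $Z$.

\begin{corollary}\label{C:growth}
For a non-empty invariant set $Z$, the limit
$$\kappa(Z):=\lim_k\frac1k\log_b\sup_Z\cN_k$$
exists and is at most $\max(\Delta,0)$. It vanishes if, for some $\epsilon>0$, the set $Z$ is $(\epsilon,L)$-thin for all large $L$.
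\end{corollary}

\begin{proof}
Let $\cN_k'(h)\asymp\cN_k(h)$ count the standard moves of level $k$ from $h$ to $\Omega_0$. Then $\sup_Z\cN_k'$ is submultiplicative, so $\kappa=\kappa(Z)$ exists. If either claim fails, we can apply Proposition \ref{P:descent} to $E=Z$ with some $\gamma\in(0,\kappa)$.

Consider the full tree of standard moves of level $\ell$ in $Z$, from $h$ down to depth $H$. Call a node of depth $i$ \emph{full} if it is the root of a subtree of height $H-i$ and degree $b^{\gamma\ell}$. The leaves at depth $H$ are full, and a node that is not full has fewer than $b^{\gamma\ell}$ full children. Typically $h$ is not full. Then every path from $h$ to depth $H$ passes at some point from a non-full node to a full one, whence
$$\cN'_{H\ell}(h)\le Hb^{\gamma\ell}\big(\sup_Z\cN_\ell'\big)^{H-1}=b^{\kappa H\ell-(\kappa-\gamma)\ell+o(\ell)}.$$
For the other $h$ we have $\cN'_{H\ell}(h)\le b^{\kappa H\ell+o(\ell)}$. For a fixed large $\ell$, the averaging principle now gives a growth rate smaller than $\kappa$, a contradiction.
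\end{proof}

Given $\psi$, consider the moves $w$ with $\psi_w'(0)\in[c_0,1]$ and $\Lambda(\psi_w)\ne\emptyset$. At every large level the sets $f_J(\Lambda(\psi_w))$ cover $\Lambda(\psi)$, with $O(1)$ moves for each $J$. Let $Z(\psi)$ be the set of $C^1$ accumulation points of these $\psi_w$ as the level tends to infinity. By \eqref{e:smooth}, $Z(\psi)\subset\Omega_0$. We claim that
\begin{equation}\label{e:assouad}
Z(\psi)\subset Z,\ Z\text{ invariant}\quad\Longrightarrow\quad\dim_A\Lambda(\psi)\le\kappa(Z).
\end{equation}
Indeed, $\cN_k$ is upper semicontinuous, so for fixed $k$ we have $\cN_k(\psi_w)\le\sup_Z\cN_k$ at all large levels. Hence each sufficiently small cylinder of $C$ has $O(\sup_Z\cN_k)$ subcylinders, $k$ levels down, that meet $\psi(K)$. Letting $k\to\infty$ gives \eqref{e:assouad}. Taking $Z=\Omega_0$, we obtain for every $\psi$
\begin{equation}\label{e:upper}
\dim_A\Lambda(\psi)\le\max(\Delta,0).
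\end{equation}

\begin{proof}[Proof of Theorem \ref{T:dense}]
Let $V\subset X$ be open and non-empty, and let $Z$ be the set of $h\in\Omega_0$ that have no move into $V$. This set is invariant, and we show that it is thin.

Fix an $L$-square $B$, and let $Y$ be the set of $v$ such that $(\xi,v)\in Z$ for some $\xi\in B$. Take such an $h=(\xi,v)$ and $n\le L-O(1)$. There is a standard move $w$ of level $n$ with $h_w\in\Omega_0$. Apply Lemma \ref{L:steer} to $\xi_w$. By \eqref{e:move} we find a move $w'$ and an interval $U$ of length $\gtrsim b^{-n}$, within $O(b^{-n})$ of $v$, such that $ww'$ sends every configuration in $B\times U$ into $V$. Thus $U\cap Y=\emptyset$. So $Y$ is uniformly porous down to scale $b^{-L}$, and it meets $O(b^{(1-\epsilon)L})$ intervals of that length, for some fixed $\epsilon>0$.

If $\dim_A\Lambda(\psi)>0$, then Corollary \ref{C:growth} and \eqref{e:assouad} show that some $h\in Z(\psi)$ has a move $w'$ into $V$. If $\psi_{w_k}\to h$, then $\psi_{w_kw'}\to h_{w'}\in V$. Since $V$ is arbitrary, the theorem follows.
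\end{proof}

\section{Stable pairs}\label{S:stable}

From now on the pair is stable, so that $\Delta>0$ by \eqref{e:upper}.

\subsection{A recurrent set}

Let $V\subset X$ be a compact set with non-empty interior on which all slices have positive Hausdorff dimension. For $h\in V$ there are distinct words $J_1,J_2$ of equal length such that $h(K)$ meets both $f_{J_1}(C)$ and $f_{J_2}(C)$ in positive dimension. Otherwise the slice would consist of one point and countably many zero-dimensional sets. Applying Theorem \ref{T:dense} to $f_{J_1}^{-1}\circ h$ and $f_{J_2}^{-1}\circ h$, we find two moves from $h$ into the interior of $V$ whose words $J$ are incomparable, meaning that neither is a prefix of the other.

Call a move \emph{short} if $|I|,|J|\le n_0$. By compactness, we can choose a compact set $V'\subset\operatorname{int}V$ with non-empty interior, and then $n_0$, so that:
\begin{itemize}
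\item each $h\in V$ has two short moves into $V'$ with incomparable words $J$;
\item the moves given by Lemma \ref{L:steer} for $\operatorname{int}V'$ are short.
\end{itemize}
Let $R$ and $R'$ be the sets of configurations that have a short move into $V$ and into $V'$, respectively. Both are compact, $R'\subset\operatorname{int}R$, and all their elements have non-empty slices. Define
$$N_n(h):=\#\{J\in\cD^n:h_{I,J}\in R'\text{ for some }I\},\qquad\uN_n:=\min_{h\in R}N_n(h).$$

From $h\in R$ we can move into $V$ and then follow a binary tree of short moves into $V'$. Cutting its branches at level $n\ge n_0$, if necessary in the middle of a word $J$, gives configurations in $R'$. Hence $\uN_n\ge2^{\lfloor n/n_0\rfloor-1}$ for $n\ge n_0$. Also $\uN_{n+m}\ge\uN_n\uN_m$, so the \emph{guaranteed rate}
$$\kappa:=\lim_{n\to\infty}\frac1n\log_b\uN_n$$
exists and lies in $(0,1]$. Our task is to prove that $\kappa\ge\Delta$.

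\subsection{Poor configurations are thin}

\begin{lemma}\label{L:rich}
For every large $k_0$ there is $c_1>0$ such that, for each large $\ell$, typically a configuration $(\xi,v)\in R$ has the following property. Divide the interval of length $b^{-k_0}$ centred at $v$ into $b^\ell$ equal parts. Then a proportion at least $c_1$ of their midpoints $v'$ satisfy $N_\ell(\xi,v')\ge c_1b^{\Delta\ell}$.
\end{lemma}

\begin{proof}
Choose a move $w$ of a fixed level $k_1=k_0+O(1)$ that takes $(\xi,v)$ into $\Omega_0$, and let $n=\ell-k_1$. Under $w$ the midpoints become an arithmetic progression $\Pi$ with gap $b^{-n-k_0}$. By taking $k_1-k_0$ large, we can make $\Pi$ extend across any prescribed bounded interval.

Typically, Lemma \ref{L:spread} provides $cb^n$ intervals $U$ of length $b^{-n}$ with $\nu_{\xi_w}(U)\ge cb^{-n}$. By \eqref{e:decomp}, for each such $U$ there are $\gtrsim b^{\Delta n}$ standard moves $w'$ of level $n$ with $\pi_{\xi_w}(z_{w'})$ within $O(b^{-n})$ of $U$. By Lemma \ref{L:steer}, each $w'$ comes with an interval of translations of length $2\rho b^{-n}$, within $O(b^{-n})$ of $U$, on which $w'$ lands in $R'$. If $b^{-k_0}\le\rho$, this interval contains a point of $\Pi$.

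There are $O(1)$ points of $\Pi$ near $U$, so one of them serves for $\gtrsim b^{\Delta n}$ moves, and hence for $\gtrsim b^{\Delta n}$ distinct words $J$. Each point of $\Pi$ is near $O(1)$ intervals $U$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:poor}
If $\kappa<\Delta$, there are $\delta,\epsilon>0$ such that, for all large $L$, the set
$$E_L:=\{h\in R:N_L(h)<b^{(\kappa+\delta)L}\}$$
is $(\epsilon,L)$-thin.
\end{lemma}

\begin{proof}
Fix $k_0$ large enough for Lemma \ref{L:rich} and for the following consequence of $R'\subset\operatorname{int}R$. If a move of level $n$ takes a bounded configuration $h$ of slope $\asymp1$ into $R'$, then it takes every configuration within $3b^{-n-k_0}$ of $h$ into $R$. Put $\delta=c_1(\Delta-\kappa)/20$. Since $c_1$ does not depend on $\ell$, we can fix $\ell\ge n_0$ so large that
\begin{equation}\label{e:ell}
c_1b^{\Delta\ell}\ge\uN_\ell\,b^{(\Delta-\kappa)\ell/2},\qquad\uN_\ell\ge b^{(\kappa-\delta/2)\ell}.
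\end{equation}

Let $L$ be large, and let $k$ be the largest integer with $k\ell+k_0+n_0\le L$. Fix an $L$-square $B$ and a shape $\xi\in B$. An interval of \emph{generation} $i$ is a $b$-adic interval $Q$ of length $b^{-i\ell-k_0}$; let $v_Q$ be its midpoint. There are $O(1)$ intervals $Q_1$ of generation $1$ such that $B\times Q_1$ meets $R$, and we fix one of them.

For each $Q\subset Q_1$ of generation $i\le k$ we construct a set $W(Q)$ of moves of level $i\ell$, with distinct words $J$, which send all configurations in $B\times Q$ into $R$. Let $W(Q_1)$ consist of one move that takes a point of $R\cap(B\times Q_1)$ into $R'$. Suppose that $W(Q)$ is defined and that $Q'\subset Q$ is of the next generation. For $w\in W(Q)$, the configuration $h=(\xi,v_{Q'})_w$ lies in $R$. Choose $N_\ell(h)$ moves $w'$ from $h$ into $R'$ with distinct words $J$, and let $W(Q')$ consist of all the moves $ww'$. The choice of $k_0$ ensures that these have the required property.

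Let $Z(Q')\in[0,1]$ be the proportion of $w\in W(Q)$ for which $N_\ell(h)\ge c_1b^{\Delta\ell}$. By \eqref{e:ell} and concavity of the logarithm,
\begin{equation}\label{e:incr}
\log_b\#W(Q')\ge\log_b\#W(Q)+(\kappa-\delta/2)\ell+Z(Q')(\Delta-\kappa)\ell/2 .
\end{equation}
For fixed $w$, as $Q'$ ranges over the subintervals of $Q$, the translation of $h$ ranges over the midpoints considered in Lemma \ref{L:rich} for $(\xi,v_Q)_w\in R$. So the average of $Z(Q')$ over $Q'\subset Q$ is at least $c_1$ whenever the common phase of the moves in $W(Q)$ is typical. By the averaging principle, this is the case for at least $(k-1)/3$ generations.

Now choose $v\in Q_1$ uniformly at random, and let $Q_1\supset\dots\supset Q_k$ be the intervals containing it. By Azuma's inequality, $\sum_{i\ge2}Z(Q_i)\ge c_1k/4$ outside an event of probability $e^{-c_2k}$, where $c_2>0$. In that case \eqref{e:incr} gives $\#W(Q_k)\ge b^{(\kappa+\delta)L}$ for large $L$. Since $\uN_{L-k\ell}\ge1$, the set $B\times Q_k$ then misses $E_L$. The remaining intervals $Q_k$ have total length $O(e^{-c_2k})$, which proves the lemma.
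\end{proof}

\subsection{The guaranteed rate}

\begin{proposition}\label{P:rate}
We have $\kappa\ge\Delta$.
\end{proposition}

\begin{proof}
Suppose not, and take $\delta,\epsilon$ from Lemma \ref{L:poor}. Let $H$ be given by Proposition \ref{P:descent} for $\Omega=R$, $\gamma=\kappa/2$ and $\epsilon$. For large $\ell$, the set $E:=\bigcap_{i\le H}E_{i\ell}$ satisfies hypothesis (b).

From $h\in R$, grow a tree of step $\ell$ and height $H$ in which each node has exactly $\uN_\ell$ children in $R'$, with distinct words $J$. Call a leaf \emph{trapped} if it lies in $E$. Call any other node trapped if it lies in $E$ and at least half of its children are trapped. Since $\uN_\ell/2\ge b^{\gamma\ell}$, Proposition \ref{P:descent} shows that typically $h$ is not trapped. By induction on the height, a random path from $h$ then leaves $E$ with probability at least $2^{-H}$.

Hence there are $0\le j\le H$ and $1\le i\le H$ such that $\gtrsim\uN_\ell^{\,j}$ nodes of depth $j$ lie outside $E_{i\ell}$. From each of them we make one of $b^{(\kappa+\delta)i\ell}$ moves of level $i\ell$ into $R'$, and then continue at the guaranteed rate. With $n=(2H+1)\ell$, this shows that typically
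$$N_n(h)\gtrsim\uN_\ell^{\,2H+1-i}\,b^{(\kappa+\delta)i\ell}\ge b^{\kappa n+\delta\ell-o(\ell)}.$$
For all $h\in R$ we still have $N_n(h)\ge b^{\kappa n-o(\ell)}$. The numbers $H$ and $\delta$ do not depend on $\ell$. So for a fixed large $\ell$ the averaging principle gives
$$\kappa\ge\kappa+\frac{\delta}{4(2H+1)},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $\dim_A\Lambda(\psi)>0$, and fix $n\ge2n_0$. Only finitely many moves $w'$ of level $n$ lead from $R$ to $R'$. By \eqref{e:smooth} there is $\varepsilon_n>0$ such that, if $w=(I,J)$ satisfies
\begin{equation}\label{e:start}
\varepsilon(\psi,I)<\varepsilon_n\qquad\text{and}\qquad\hat\psi_w\in\operatorname{int}R,
\end{equation}
then so does $ww'$, for each $w'$ of level $n$ that takes $\hat\psi_w$ into $R'$.

By Theorem \ref{T:dense}, some $w$ satisfies \eqref{e:start}. Starting from it, we obtain an infinite tree of cylinders of $C$ in which each cylinder has $\uN_n$ children, $n$ levels down. Each cylinder $f_J(C)$ of the tree lies within $O(b^{-|J|})$ of $\psi(K)$, so the limit set is contained in $\Lambda(\psi)$. Therefore
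$$\dim_H\Lambda(\psi)\ge\frac1n\log_b\uN_n>0.$$
Letting $n\to\infty$ and using Proposition \ref{P:rate} and \eqref{e:upper}, we get alternative (2).

Finally, for fixed $n$ and $w$, condition \eqref{e:start} is $C^1$-open in $\psi$. So all nearby maps have slices of positive dimension, and hence satisfy (2).
\end{proof}

\section{Examples and the dimension function}\label{S:ex}

\subsection{Thick pairs}

Two compact sets are \emph{interleaved} if each meets the interior of the convex hull of the other. By \cite[Theorem 1]{HKY}, interleaved sets of Newhouse thickness at least $\tau_1$ and $\tau_2$, where $\tau_1\ge\tau_2$, meet in a set containing a Cantor set of positive thickness provided that
\begin{equation}\label{e:HKY}
\tau_1>\frac{\tau_2^2+3\tau_2+1}{\tau_2^2},\qquad\tau_2>\frac{(2\tau_1+1)^2}{\tau_1^3}.
\end{equation}
Such a set has positive Hausdorff dimension. Being interleaved is an open condition. Hence a pair is stable as soon as $K$ contains a set $K_0$ such that $\phi_\theta(K_0)$ and $C$ satisfy \eqref{e:HKY}, in one order or the other, for all $\theta\in K^*$.

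The numbers that omit the single digit $j$ in base $b$ have thickness at least $\min(j,b-1-j)$. For $\BB_N$, let $\alpha=[0;\overline{N,1}]$ and $\beta=[0;\overline{1,N}]$ be its extreme points, and put $g=1+\alpha-\beta$. We claim that, for all $\theta\in[0,1]$, the set $\phi_\theta(\BB_N)$ has thickness at least
$$\tau_N:=(1-\alpha)(1-g)/g .$$

Each cylinder of $\phi_\theta(\BB_N)$ is an affine image of the set of points $1/(z+\vartheta)$, $1/z\in\BB_N$, for some $\vartheta\in[0,1]$. In the variable $z$ its subcylinders span the intervals $[j+\alpha,j+\beta]$, $1\le j\le N$. Remove the gaps generation by generation, in order of increasing $j$. At the $j$-th gap the two ratios of bridge to gap are at least
$$\frac{1-g}{g}\qquad\text{and}\qquad\frac{(N-j-g)(j+\beta)}{g(N+\beta)}.$$
The second expression is concave in $j$. Comparing $j=1$ with $j=N-1$ shows that its minimum is at $j=N-1$, where it equals $\tau_N$ because $\alpha=1/(N+\beta)$. This proves the claim.

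For $N=12$ we have $\beta=\sqrt{48}-6$ and $\tau_{12}>5.2$; also $\tau_2>0.36$. Condition \eqref{e:HKY} holds for the pairs $(5.2,\,1)$, $(18,\,0.36)$ and $(4,\,3)$, which gives Examples 1--3. Since $\BB_{12}$ and the middle-third set are interleaved, their intersection has positive dimension.

\subsection{An unstable pair}

Let $K=C(3,\{0,1\})$ and $C=C(5,\{0,1,2\})$, so that $\Delta>0$. The sets $3^jK$ and $5^nC$ lie in $\ZZ+[0,1/2]$. Hence the slice is finite whenever $s=3^j/5^n$ and $5^nv\in\ZZ+1/2$. Such configurations are dense in $X$, so the pair is not stable. By upper semicontinuity of the slices, $\dim_H\Lambda(h)=0$ for a residual set of $h$.

On the other hand, both sets have thickness $1$. By the gap lemma \cite{As}, the slices are non-empty on some non-empty open set $V\subset X$. Fix a normal shape and a level $n$. By Lemma \ref{L:steer}, each of the $\asymp b^{(1+\Delta)n}$ standard moves can be continued into $V$ on an interval of translations of length $\asymp b^{-n}$. These intervals lie in a bounded set, so $\cN_n\gtrsim b^{\Delta n}$ on some non-empty open set $V_n$.

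The configurations with a move into $V_n$ form an open set. It is dense in $V$, by the porosity argument in the proof of Theorem \ref{T:dense}. Together with \eqref{e:upper}, this shows that a generic $h\in V$ has $\dim_A\Lambda(h)=\Delta$ and $\dim_H\Lambda(h)=0$. This is Example 4.

\subsection{Proof of Corollary \ref{C:stair}}

Let $\cA_n(t)$ be the set of strings of even length $n$ that begin an element of $\BB(t)$. Then $\BB(t)\subset K(\cA_n(t))$. By Bowen's formula for compact invariant sets \cite{GP} and bounded distortion, $\dim_HK(\cA_n(t))\to\eta(t)$. The upper bound thus follows from \eqref{e:upper}.

For the lower bound, it suffices to find sets $K(\cA)$ with $\BB_{12}\subset K(\cA)\subset\BB(t)$ and dimension arbitrarily close to $\eta(t)$. Indeed, such a set forms a stable pair with $C$, and alternative (2) of Theorem \ref{T:main} holds for $\psi$. We may assume that $\eta(t)>\dim_H\BB_{12}$.

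Write $S\ll Y$ if the strings $S$ and $Y$ differ at some common position and the first difference makes $[0;S,\dots]$ smaller than $[0;Y,\dots]$. A string $S$ of even length is \emph{dominant} if $S\ll Y$ for each proper non-empty suffix $Y$ of $S$. We use three facts from \cite[Proposition 1.2, Theorem 1.6, Proposition 5.3]{CT}:
\begin{itemize}
\item $\BB(\cdot)$ is locally constant outside the bifurcation set $\mathcal E$;
\item $\eta$ is continuous, and it is constant on each tuning window that meets $(0,1/3)$; these windows are intervals open on the right;
\item each point of $\mathcal E\cap(0,1/3)$ outside the tuning windows is a limit from the right of points $[0;\overline S]$ with $S$ dominant.
\end{itemize}
Let $x<1/13$ be the largest parameter with $\eta(x)=\eta(t)$. By the first two facts, $x$ belongs to $\mathcal E$ and to no tuning window. So there is a dominant $S$ such that $z=[0;\overline S]$ lies in $(t,1/13)$ and $\eta(z)$ is as close to $\eta(t)$ as we like.

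Call a string \emph{free} if each of its non-empty suffixes $Y$ either begins with $S$ or satisfies $S\ll Y$. The map $y\mapsto S\cdot y$ is increasing and fixes $z$, so infinite concatenations of free strings lie in $\BB(z)$. The first digit of $S$ is at least $13$, so all strings with digits at most $12$ are free. Hence the finite set $\cA$ of free strings of even length $n$ satisfies
$$\BB_{12}\subset K(\cA)\subset\BB(z)\subset\BB(t).$$

Now let $W$ begin an element of $\BB(z)$. Any suffix of $W$ that violates freeness is a proper prefix of $S$. If there is one, complete the longest to $S$; by dominance the resulting string is free. Padding with $1$'s, we see that every string in $\cA_{n-|S|}(z)$ extends to an element of $\cA$. By bounded distortion, $\dim_HK(\cA)\to\eta(z)$ as $n\to\infty$, which completes the proof. \qed

\end{document}
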